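\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\adj}{adj}

\newtheorem*{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Moduli spaces of mirror ecimahedra, one face at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marquis's description of the moduli space of
projective mirror polyhedra with prescribed non-obtuse angles and the
combinatorics of an iterated truncation of the tetrahedron. Instead of cutting
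the polyhedron into blocks and gluing them back, we add its faces one at a
time, each by solving two linear systems. Apart from a few explicit cases, this
identifies the moduli space with the complement of finitely many slabs in a
vector space. The number of components is given by a product formula.
\end{abstract}

\maketitle

\section{Introduction}

Reflection groups are one of the main sources of divisible convex sets, that
is, of convex open subsets of projective space with a proper cocompact action
of a discrete group of projective transformations. The construction is due to
Vinberg \cite{Vin71} and extends Poincar\'e's construction of hyperbolic
tilings. Its input is a \emph{mirror polyhedron}: a convex polyhedron with a
projective reflection in each face. One is thus led to fix the graph $\GG$ of a
three-dimensional polyhedron, to label its edges by angles in
$(0,\frac\pi2]$, and to ask for the moduli space $X_\GG$ of mirror polyhedra
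with this graph and these dihedral angles.

Choi \cite{Cho06} studied the deformations that keep the polyhedron fixed,
assuming that its faces can be suitably ordered. Marquis \cite{Mar10}
determined the whole of $X_\GG$ when $\GG$ is an \emph{ecimahedron}, the result
of finitely many vertex truncations of a tetrahedron. We give a new proof of
his theorem.

\begin{thm}[Marquis; Theorems \ref{main} and \ref{count} below]
The moduli space of a labelled ecimahedron, when it is not empty, is
diffeomorphic to $\kappa$ disjoint copies of a space $\R^d$. Emptiness, $d$ and
$\kappa$ can all be read off the labelled graph.
\end{thm}

In particular $X_\GG$ is a single cell when $\GG$ satisfies the conditions of
Andreev's theorem (Corollary \ref{hyp}). Our statement also corrects the
dimension for one family of tetrahedra (Remark \ref{correction}).

Marquis's proof constructs a canonical plane across each essential prismatic
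$3$-circuit and cuts the polyhedron along these planes. It then computes the
moduli of the resulting blocks, with and without a boundary condition, and
analyses the one-parameter family of ways to glue two blocks. The extension to
higher dimensions by Choi, Lee and Marquis \cite{CLM22} also proceeds by
splitting and gluing. We know of no other proof of the global statement.

The proof below uses no cutting planes, blocks or gluing. Suppose that we want
to truncate a vertex $p$ of a mirror polyhedron, and let $A_T$ be the Cartan
matrix of the three faces through $p$. Except for one family of prisms, it is
necessary that $\det A_T<0$. In that case all the entries of $A_T^{-1}$ are
negative. We prescribe \emph{arbitrarily} one parameter on each new acute edge,
and solve linear equations for the new face and its reflection. The signs of
$A_T^{-1}$ then force the new plane to cut off $p$ and no other vertex
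(Lemma \ref{trunc}). So convexity is automatic, and the edge parameters, three
of which are normalised to zero, are global coordinates on $X_\GG$. They replace
the circuit invariants and gluing parameters of \cite[\S4.9]{Mar10}.

Several ingredients are borrowed, and are reproved here. Lemma \ref{sign}, the
invariant $R_T$, the sign of $\det A_T$ and the admissible orientations come
from \cite{Mar10}, where the relation \eqref{relation} is also used in two
special cases. The use of sign conditions on a Cartan matrix goes back to
\cite{Vin71}. Arguments that treat the faces in order have given smoothness and
dimension results \cite{Cho06,CL15,CS26} and a rigidity criterion \cite{Ko26};
the order of truncation itself is used in \cite{CS26}. The link between flows
and orientations is classical \cite{GZ83}, and components are counted in higher
dimensions in \cite{CLM22}. We take for granted only elementary facts on convex
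polyhedra, including duality, and the fact that a non-empty convex open subset
of $\R^d$ is diffeomorphic to $\R^d$.

Section \ref{notion} contains the definitions. Section \ref{results} states the
results and proves two preliminary lemmas. The theorems are proved in Section
\ref{proofs} and illustrated in Section \ref{examples}.

\section{The notion of a projective mirror polyhedron}\label{notion}

\subsection{Projective mirror polyhedra}

Let $V=\R^4$, and let $\mathbb P^+(V)$ be the sphere of half-lines of $V$. We
represent its points by non-zero vectors. A \emph{polyhedron} is a subset $P$ of
$\mathbb P^+(V)$ with non-empty interior, contained in an affine chart and
defined by finitely many linear inequalities $\alpha_s\le0$. We take exactly one
form $\alpha_s$ for each two-dimensional face $s$, and reserve the word
\emph{face} for these. Two faces $s,t$ are \emph{adjacent} if they share an edge,
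which is then denoted by $st$.

\begin{defi}
A \emph{mirror polyhedron} is a polyhedron with reflections
$\sigma_s=\mathrm{Id}-\alpha_s\otimes v_s$ whose \emph{Cartan matrix}
$a_{st}=\alpha_s(v_t)$ has the following properties. Its diagonal entries equal
$2$. For each edge $st$, the entries $a_{st}$ and $a_{ts}$ are both zero or both
negative, and $a_{st}a_{ts}=4\cos^2\theta_{st}$ for some
$\theta_{st}\in(0,\frac\pi2]$, the \emph{dihedral angle} of the edge.
\end{defi}

The condition on the edge $st$ can be rewritten as
\begin{equation}\label{entries}
a_{st}=-2\cos\theta_{st}\;e^{x_{st}/2},\qquad x_{ts}=-x_{st}\in\R .
\end{equation}
If the edge is \emph{right} ($\theta_{st}=\frac\pi2$), the value of $x_{st}$ is
irrelevant. If it is \emph{acute}, then $x_{st}=\log(a_{st}/a_{ts})$, and we call
this number the \emph{parameter} of the edge.

We call the family $(\alpha_s,v_s)_s$ a \emph{frame}. The mirror polyhedron
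determines its frame up to the \emph{rescalings}
$(\alpha_s,v_s)\mapsto(e^{u_s/2}\alpha_s,e^{-u_s/2}v_s)$, with $u_s\in\R$. These
act on the parameters by
\begin{equation}\label{gauge}
x_{st}\longmapsto x_{st}+u_s-u_t .
\end{equation}

\subsection{Combinatorics of a polyhedron}

A \emph{labelled graph} $\GG$ is a trivalent, planar, $3$-connected graph with
numbered faces and an angle $\theta_{st}\in(0,\frac\pi2]$ on each edge. A
\emph{$3$-circuit} is a set $T$ of three pairwise adjacent faces. If these faces
share a vertex, we identify $T$ with that vertex. Otherwise $T$ is
\emph{prismatic}. The circuit is \emph{spherical}, \emph{affine} or
\emph{hyperbolic} according as the sum of its three angles is greater than, equal
to or less than $\pi$. For a face $s\notin T$, we write $s\perp T$ if $s$ meets
each of the three faces of $T$ along a right edge.

\begin{defi}
An \emph{exceptional prism} is a labelled triangular prism in which the six edges
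of the two triangular faces are right. An \emph{exceptional tetrahedron} is a
labelled tetrahedron in which the three edges of one face are right and the
other three are acute.
\end{defi}

\subsection{The moduli space}

A \emph{frame of $\GG$} is a frame of a mirror polyhedron which has the graph, the
numbering and the angles of $\GG$. The \emph{moduli space} $X_\GG$ is the set of
these mirror polyhedra modulo $\mathrm{SL}^\pm(V)$. A positive homothety acts on
frames as a rescaling with all $u_s$ equal. Hence $X_\GG$ is also the set of
frames of $\GG$ modulo rescalings and $\mathrm{GL}(V)$. It carries the quotient
topology and the quotient smooth structure: a function is smooth if its lift to
frames is locally the restriction of a smooth function of the $\alpha_s$ and
$v_s$.

Given a frame and a $3$-circuit $T$, we write $A_T$ for the matrix
$(a_{ij})_{i,j\in T}$ and $a_{sT}$ for the row $(a_{sj})_{j\in T}$. Inequalities
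between vectors or matrices are meant entry by entry. For a cyclic order
$(r,s,t)$ on $T$ we put
\[
R_T=R_{rst}=x_{rs}+x_{st}+x_{tr}.
\]
This linear form is invariant under \eqref{gauge} and changes sign when the order
is reversed.

\section{Presentation of the results}\label{results}

\subsection{Combinatorial ecimahedra}

To \emph{truncate} a vertex is to replace it by a small triangular face. An
\emph{ecimahedron} is a graph $\GG$ reached by a sequence of truncations
\[
\GG_4,\ \GG_5,\ \dots,\ \GG_f=\GG,
\]
where $\GG_4$ is the tetrahedron. We number the faces in order of appearance, so
that $\GG_k$ has faces $1,\dots,k$. For $k\ge5$, let $T_k$ be the vertex of
$\GG_{k-1}$ removed by the face $k$. A truncation does not change the adjacencies
between the old faces, so labels on $\GG$ induce labels on each $\GG_k$. It makes
$T_k$ prismatic and creates three new $3$-circuits, which are vertices. Therefore
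\emph{the prismatic $3$-circuits of $\GG$ are exactly $T_5,\dots,T_f$.}

The construction is recorded by a tree $\A_\GG$. The tree of $\GG_4$ has one
\emph{node} joined by four \emph{branches} to four \emph{leaves}, one for each
vertex. Truncating a vertex turns its leaf into a node, joined to three new
leaves. Thus the branches correspond to the $3$-circuits, and the nodes to the
quadruples $\{1,2,3,4\}$ and $T_k\cup\{k\}$. The four branches at a node are the
four triples that it contains.

\subsection{Statement of the result}

Let $\GG$ be a labelled ecimahedron with $e_+$ acute edges, and put $d=e_+-3$.
Consider the prismatic $3$-circuits that are affine or spherical. Let $m$ be the
number of those with a right angle. The others are called \emph{special}, and $n$
denotes their number.

\begin{theo}\label{main}
If $\GG$ is an exceptional tetrahedron, $X_\GG$ is diffeomorphic to $\R$. For
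every other labelled ecimahedron the following hold.
\begin{enumerate}
\item If $m=0$, $d\ge0$ and $\GG$ is not an exceptional prism, then $X_\GG$ is
diffeomorphic to $\kappa$ disjoint copies of $\R^d$. Here $1\le\kappa\le2^n$, and
$\kappa$ is even or equal to $1$.
\item If $m=0$ and $d<0$, there are two possibilities. Either $\GG$ is a
tetrahedron and $X_\GG$ is a point, or $\GG$ is an exceptional prism whose
prismatic circuit is hyperbolic with a right angle and $X_\GG$ is empty.
\item If $m>0$, then $X_\GG$ is empty, unless $\GG$ is an exceptional prism whose
prismatic circuit is affine with a right angle. In that case $m=1$ and $X_\GG$ is
a point.
\item If $\GG$ is an exceptional prism whose prismatic circuit has no right
angle, then $X_\GG$ has $0$, $1$ or $2$ points according as this circuit is
hyperbolic, affine or spherical.
\end{enumerate}
\end{theo}

\begin{rema}\label{correction}
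Points (1)--(4) are those of \cite[Th\'eor\`eme 3.16]{Mar10}. The arXiv text of
that paper does not set the exceptional tetrahedra apart. They have $d=m=n=0$,
so (1) would make $X_\GG$ a point. But the invariant $R_T$ of the circuit with
three acute edges takes every real value (Proposition \ref{tetra}), so the
exception is necessary. The version quoted in \cite[Theorem 2.12]{CS26} has a
connectedness hypothesis that excludes this family.
\end{rema}

\begin{coro}\label{hyp}
Suppose that $\GG$ is neither a tetrahedron nor an exceptional prism, and that
all its prismatic $3$-circuits are hyperbolic, as happens under the conditions of
Andreev's theorem \cite{And70}. Then $X_\GG$ is diffeomorphic to $\R^{e_+-3}$.
\end{coro}

\begin{proof}
We have $m=n=0$. Point (2) shows that $d\ge0$, and point (1) applies.
\end{proof}

To describe $\kappa$, let $\F_\GG$ be the forest obtained from $\A_\GG$ by deleting
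the branches whose circuits have a right angle. A \emph{partial orientation} is a
choice of direction on each special branch. Following Marquis, we call it
\emph{admissible} if it extends to an orientation of $\F_\GG$ in which no node of
valence $4$ in $\F_\GG$ is a sink or a source. On the other hand, deleting the
special branches divides $\A_\GG$ into subtrees, which we call \emph{pieces}. A
piece is \emph{closed} if it contains no leaf of $\A_\GG$. We write $|C|$ for the
number of nodes of a piece $C$.

\begin{theo}\label{count}
In case (1) of Theorem \ref{main}, $\kappa$ is the number of admissible partial
orientations, and
\[
\kappa=2^n\prod_{C\text{ closed}}\bigl(1-2^{-2|C|-1}\bigr).
\]
\end{theo}

\subsection{Two preliminary lemmas}

\begin{lemm}\label{sign}
In a mirror polyhedron, $a_{st}<0$ whenever the faces $s\ne t$ are not adjacent.
Hence, for a $3$-circuit $T$ and a face $s\notin T$, we have $a_{sT}\le0$, and
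$a_{sT}=0$ if and only if $s\perp T$.
\end{lemm}

\begin{proof}
Take $y$ in the relative interior of the face $s$. Put
$\lambda=-\alpha_t(y)/2>0$ and $z=y+\lambda v_t$. Then $\alpha_t(z)=0$, and
$\alpha_r(z)=\alpha_r(y)+\lambda a_{rt}<0$ for every face $r$ adjacent to $t$. So
$z$ lies in the relative interior of the polygon $t$, and
$0>\alpha_s(z)=\lambda a_{st}$.
\end{proof}

\begin{lemm}\label{perp}
Suppose that no prismatic $3$-circuit of $\GG$ has two right angles, which is the
case if $m=0$. If $s\perp T$ and $t\perp T$ for a $3$-circuit $T$ and two faces
$s\ne t$, then $\GG$ is an exceptional prism.
\end{lemm}

\begin{proof}
The six $3$-circuits $\{s,i,j\}$ and $\{t,i,j\}$, with $i\ne j$ in $T$, have at
least two right angles, so they are vertices. Each shares two faces, and
therefore an edge, with three of the others. As $\GG$ is trivalent and connected,
it has no other vertex. So it is the prism with triangular faces $s$ and $t$.
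\end{proof}

\section{Proof of the results}\label{proofs}

\subsection{Plan of the proof}

In \S\ref{s:tri} we compute the signs of the determinant and of the cofactors of
$A_T$. In \S\ref{s:trunc} we show that $\det A_T<0$ is the only condition for
truncating the vertex $T$, exceptional prisms aside. Tetrahedra and exceptional
prisms are treated in \S\ref{s:small}, and the proof of Theorem \ref{main} ends in
\S\ref{s:diffeo}. The tree is needed only for Theorem \ref{count}, which is
proved in \S\ref{s:forest}.

\subsection{Mirror triangles}\label{s:tri}

\begin{lemm}\label{triangle}
Let $T$ be a $3$-circuit, and let $A_T$ have diagonal entries $2$ and off-diagonal
entries of the form \eqref{entries}.
\begin{enumerate}
\item[(a)] If $T$ is hyperbolic, then $\det A_T<0$. If $T$ has a right angle, then
$\det A_T$ is zero when $T$ is affine and positive when $T$ is spherical.
\item[(b)] If $T$ is affine or spherical with no right angle, then $\det A_T$ has
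the sign of $r_T-|R_T|$. Here $r_T\ge0$ depends only on the angles, and vanishes
exactly when $T$ is affine.
\item[(c)] The adjugate $\adj A_T$ is non-negative, with positive diagonal. If
$\det A_T\le0$, then $T$ has at most one right angle and $\adj A_T>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\theta_1,\theta_2,\theta_3$ be the angles and $c_1,c_2,c_3$ their cosines.
Expanding the determinant gives
\[
\tfrac18\det A_T=\delta-2c_1c_2c_3\bigl(\cosh(R_T/2)-1\bigr),
\]
where
\begin{align*}
\delta&=1-c_1^2-c_2^2-c_3^2-2c_1c_2c_3\\
&=\bigl(\cos(\pi-\theta_3)-\cos(\theta_1+\theta_2)\bigr)
\bigl(\cos\theta_3+\cos(\theta_1-\theta_2)\bigr).
\end{align*}
The last factor is positive, so $\delta$ has the sign of
$\theta_1+\theta_2+\theta_3-\pi$. This proves (a), and also (b) with $r_T$ defined
by $\cosh(r_T/2)=1+\delta/(2c_1c_2c_3)$.

For $T=\{i,j,l\}$, the $(i,i)$ entry of the adjugate is $4\sin^2\theta_{jl}>0$. Its
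$(i,j)$ entry is $a_{il}a_{lj}-2a_{ij}\ge0$, and this vanishes only if $T$ has two
right angles. A circuit with two right angles is spherical, so its determinant
is positive by (a). This proves (c).
\end{proof}

\subsection{The truncation lemmas}\label{s:trunc}

The first lemma is a standard fact of convex geometry and does not involve the
reflections.

\begin{lemm}\label{forget}
Let $k\ge5$. The forms $\alpha_1,\dots,\alpha_k$ define a polyhedron $P_k$ with
graph $\GG_k$ if and only if $\alpha_1,\dots,\alpha_{k-1}$ define a polyhedron
$P_{k-1}$ with graph $\GG_{k-1}$, and $\alpha_k$ is positive at the vertex $T_k$ of
$P_{k-1}$ and negative at its other vertices.
\end{lemm}

\begin{proof}
The condition is clearly sufficient. Conversely, the points $[\alpha_s]$ are the
vertices of the polyhedron $P_k^*$ dual to $P_k$. The vertex $[\alpha_k]$ has three
neighbours $[\alpha_i]$, $i\in T_k$, which span a plane $H$. Since $P_k^*$ lies in
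the cone spanned by its three edges at $[\alpha_k]$, its part on the closed side
of $H$ containing $[\alpha_k]$ is the tetrahedron on these four points. The other
$k-4$ vertices therefore lie strictly on the other side of $H$. So the convex
hull of $[\alpha_1],\dots,[\alpha_{k-1}]$ is bounded by the triangle $T_k$ and by
the faces of $P_k^*$ not containing $[\alpha_k]$. The point $[\alpha_k]$ lies
strictly beyond the plane of this triangle, and strictly on the inner side of
the other face planes. This is the dual form of the condition.
\end{proof}

Thus a frame of $\GG$ restricts to a frame of each $\GG_k$. We denote by $p_k$ the
Euclidean unit vector of $\R^4$ representing the vertex $T_k$ of $P_{k-1}$. It
satisfies
\[
\alpha_i(p_k)=0\quad(i\in T_k),\qquad
\alpha_s(p_k)<0\quad(s<k,\ s\notin T_k),\qquad \alpha_k(p_k)>0 .
\]

\begin{lemm}[Obstruction]\label{obstruction}
Consider a frame of $\GG$ and a prismatic $3$-circuit $T$. Then $\det A_T=0$ if
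$\GG$ is an exceptional prism, and $\det A_T<0$ otherwise.
\end{lemm}

\begin{proof}
Write $T=T_k$ and choose a face $s<k$ outside $T$. For some $\lambda>0$ the form
$\alpha_k+\lambda\alpha_s$ vanishes at $p_k$, so
\begin{equation}\label{relation}
\alpha_k+\lambda\alpha_s=\sum_{i\in T}\ell_i\alpha_i
\end{equation}
for some row $\ell$. Fix $i\in T$ and evaluate at the vertex of $P_k$ where the
face $k$ meets the two other faces of $T$. There $\alpha_s$ and $\alpha_i$ are
negative and the other forms in \eqref{relation} vanish. Hence $\ell>0$.

Evaluating \eqref{relation} at the $v_j$, $j\in T$, gives $\ell A_T=w$, where
$w=a_{kT}+\lambda a_{sT}\le0$ by Lemma \ref{sign}. Therefore
\[
(\det A_T)\,\ell=w\,\adj A_T .
\]
By Lemma \ref{triangle}(c), $\det A_T\le0$, with equality if and only if $w=0$,
that is, if and only if $k\perp T$ and $s\perp T$. The inequality holds for every
prismatic $3$-circuit, so none has two right angles. By Lemma \ref{perp},
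equality holds exactly when $\GG$ is an exceptional prism.
\end{proof}

\begin{lemm}[Truncation]\label{trunc}
Suppose that $m=0$ and that $\GG$ is not an exceptional prism. Let $5\le k\le f$
and $T=T_k$. Take a frame of $\GG_{k-1}$ with $\det A_T<0$, and any real numbers
$x_{ki}$ for the acute edges $ki$, $i\in T$. Then the frame has exactly one
extension to a frame of $\GG_k$ with these parameters and with $\alpha_k(p_k)=1$.
This extension depends smoothly on the data.
\end{lemm}

\begin{proof}
Formula \eqref{entries} prescribes $a_{ki}$ and $a_{ik}$ for $i\in T$. As $A_T$ is
invertible and the $\alpha_i$, $i\in T$, vanish at $p_k$, the vectors
$(v_i)_{i\in T}$ and $p_k$ form a basis of $V$. So the equations
\[
\alpha_k(v_i)=a_{ki}\quad(i\in T),\qquad\alpha_k(p_k)=1
\]
determine $\alpha_k$. Then $(\alpha_i)_{i\in T}$ and $\alpha_k$ form a basis of
$V^*$, and the equations
\[
\alpha_i(v_k)=a_{ik}\quad(i\in T),\qquad\alpha_k(v_k)=2
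\]
determine $v_k$. Both solutions are smooth in the data. By Lemma \ref{forget}, it
remains to show that $\alpha_k(q)<0$ for every vertex $q$ of $P_{k-1}$ other than
$p_k$.

Write $q=\sum_{j\in T}b_jv_j+\tau p_k$. The column $A_Tb=(\alpha_i(q))_{i\in T}$ is
non-positive and non-zero. Since $A_T^{-1}<0$ by Lemma \ref{triangle}(c), we get
$b>0$. The vertex $q$ lies on some face $s\notin T$ of $P_{k-1}$. Choose
$\lambda>0$ so that $\alpha_k+\lambda\alpha_s$ vanishes at $p_k$. Then
\[
\alpha_k(q)=(\alpha_k+\lambda\alpha_s)(q)=(a_{kT}+\lambda a_{sT})\,b .
\]
The row $a_{kT}$ is non-positive by \eqref{entries}, and so is $a_{sT}$ by Lemma
\ref{sign} applied to $P_{k-1}$. They are not both zero, by Lemma \ref{perp}
applied to $\GG$. Hence $\alpha_k(q)<0$.
\end{proof}

\subsection{The mirror tetrahedron and the exceptional prisms}\label{s:small}

The \emph{diagram} of a labelled tetrahedron is the graph on $\{1,2,3,4\}$ in
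which $s$ and $t$ are joined when the edge $st$ is acute.

\begin{prop}\label{tetra}
Theorem \ref{main} holds for tetrahedra, with $\kappa=1$ in case (1).
\end{prop}

\begin{proof}
A unique element of $\mathrm{GL}(V)$ turns $\alpha_1,\dots,\alpha_4$ into the
coordinate forms. The $v_j$ are then the columns of the Cartan matrix, which is
given by \eqref{entries} with arbitrary parameters. Let $F$ be the edge set of a
maximal forest in the diagram. By \eqref{gauge} we can make $x$ vanish on $F$. A
rescaling that preserves this condition has $u$ constant on each component of
the diagram, so it fixes $x$. Hence $X_\GG\cong\R^{e_+-|F|}$.

If the diagram is connected, then $|F|=3$ and we get $\R^d$. A disconnected
diagram is either a forest with at most two edges, or a triangle and an isolated
point. In the first case $d<0$ and $X_\GG$ is a point. In the second, $\GG$ is
exceptional and $X_\GG\cong\R$, with coordinate the invariant $R_T$ of the
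triangle.
\end{proof}

\begin{prop}\label{prism}
Theorem \ref{main} holds for exceptional prisms.
\end{prop}

\begin{proof}
Let $T=\{1,2,3\}$ be the prismatic circuit. We show that taking $A_T$ identifies
$X_\GG$ with the set of singular matrices as in Lemma \ref{triangle}, modulo
rescaling.

Given a frame, let $\alpha_1,\dots,\alpha_4$ be the coordinate forms. Then
$v_1,\dots,v_4$ are the columns of the block matrix $A_T\oplus(2)$. After
rescaling the face $5$, the relation \eqref{relation} reads
\[
\alpha_5=\ell_1\alpha_1+\ell_2\alpha_2+\ell_3\alpha_3-\alpha_4,
\qquad\text{with }\ell>0\text{ and }\ell A_T=0,
\]
and necessarily $v_5=-v_4$. Conversely, for any such pair $(A_T,\ell)$ these
formulas define a frame, by Lemma \ref{forget}. If $A_T$ is singular, then
$\adj A_T>0$, so the left kernel of $A_T$ is the line spanned by any row of
$\adj A_T$. Thus $\ell$ exists and is unique up to a positive factor. This factor
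is absorbed by rescaling the faces $4$ and $5$ together, which proves the claim.

If $T$ has no right angle, the matrices $A_T$ modulo rescaling are parametrised
by $R_T\in\R$. By Lemma \ref{triangle}, none is singular if $T$ is hyperbolic, and
otherwise the singular ones are given by $R_T=\pm r_T$. This is point (4). If $T$
has a right angle, then $d<0$ and there is only one matrix modulo rescaling. It
is singular exactly when $T$ is affine, as points (2) and (3) require.
\end{proof}

\subsection{The explicit diffeomorphism}\label{s:diffeo}

From now on $\GG$ is neither a tetrahedron nor an exceptional prism. If $m>0$,
then $X_\GG$ is empty by Lemmas \ref{triangle}(a) and \ref{obstruction}. This
completes point (3), and we assume that $m=0$.

Number the faces so that $T_5=\{1,2,3\}$. The faces $4$ and $5$ play symmetric
roles in the prism $\GG_5$, so by Lemma \ref{perp} we may assume that
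$4\not\perp T_5$. Since $T_5$ has at most one right angle, the diagram of $\GG_4$ is
then connected. Fix a set $F$ of three edges forming a spanning tree of it. In
particular $d\ge0$, which completes point (2).

Let $E\cong\R^d$ be the space of families of parameters $x$ on the acute edges of
$\GG$ that vanish on $F$. Put
\[
U=\{x\in E:\ |R_T(x)|>r_T\text{ for every special circuit }T\}.
\]
By Lemma \ref{triangle}, this is the set where $\det A_T<0$ for all prismatic $T$.
Call a frame of $\GG$ \emph{normal} if $x$ vanishes on $F$, the forms
$\alpha_1,\dots,\alpha_4$ are the coordinate forms, and $\alpha_k(p_k)=1$ for all
$k\ge5$.

\begin{theo}\label{chart}
Each point of $X_\GG$ has exactly one normal frame. The parameters of this frame
define a diffeomorphism from $X_\GG$ onto $U$.
\end{theo}

\begin{proof}
To normalise a frame, rescale the first four faces so that $x$ vanishes on $F$,
apply the required element of $\mathrm{GL}(V)$, and rescale the other faces. The
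last step does not move the $p_k$. The only freedom is a common factor in the
first step, and the second step cancels it by a homothety. So the normal frame
is unique, and it depends smoothly on the initial frame. Its parameters lie in
$U$ by Lemma \ref{obstruction}.

Conversely, let $x\in U$. In a normal frame with parameters $x$, the vectors
$v_1,\dots,v_4$ must be the columns of the $4\times4$ Cartan matrix given by
\eqref{entries}. This defines a frame of $\GG_4$. Lemma \ref{trunc}, applied for
$k=5,\dots,f$, extends it in exactly one way to a normal frame of $\GG$ with
parameters $x$, and the extension is smooth in $x$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Only point (1) remains. Fix a cyclic order on each special circuit. Then $U$ is
the disjoint union of the $2^n$ convex open sets
\[
U_\varepsilon=\{x\in E:\ \varepsilon_TR_T(x)>r_T\text{ for every special }T\},
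\qquad\varepsilon_T=\pm1 .
\]
So $X_\GG$ consists of $\kappa\le2^n$ copies of $\R^d$, one for each non-empty
$U_\varepsilon$. By dilating $x$, we see that $U_\varepsilon$ is non-empty if and
only if the system
\begin{equation}\label{signs}
\varepsilon_TR_T(x)>0\qquad\text{for every special }T
\end{equation}
has a solution. Here we may let $x$ range over all antisymmetric families on all
the edges of $\GG$. Indeed the right edges do not occur in \eqref{signs}, and a
rescaling makes $x$ vanish on $F$ without changing any $R_T$. The $R_T$ are
non-zero linear forms on this space, so a generic $x$ solves \eqref{signs} for
some $\varepsilon$. Hence $\kappa\ge1$, with $\kappa=1$ if $n=0$. If $n\ge1$, then
$\kappa$ is even, because $U_{-\varepsilon}=-U_\varepsilon$.
\end{proof}

\subsection{The forest and its orientations}\label{s:forest}

\begin{proof}[Proof of Theorem \ref{count}]
For a tetrahedron all three numbers equal $1$. Otherwise we must count the
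$\varepsilon$ for which \eqref{signs} has a solution.

Direct the branches of $\A_\GG$ away from the first node. A \emph{flow} assigns a
real number to each branch so that inflow equals outflow at every node, with no
condition at the leaves. Give the first four circuits the cyclic orders $(123)$,
$(214)$, $(324)$, $(134)$. If $T_k$ has the order $(rst)$, give the three new
circuits the orders $(rsk)$, $(stk)$, $(trk)$. The identities
\[
R_{123}+R_{214}+R_{324}+R_{134}=0,\qquad R_{rst}=R_{rsk}+R_{stk}+R_{trk}
\]
say that $(R_T(x))_T$ is a flow. Every flow arises in this way. Indeed, first
adjust $R_{123}$. Then, for $k=4,\dots,f$, use the values of $x$ on the three new
edges to adjust two of the three new $R_T$; the third follows by conservation.

View $\varepsilon$ as a partial orientation. Then \eqref{signs} has a solution
exactly when the first of the following conditions holds. We show that all three
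are equivalent.
\begin{enumerate}
\item[(i)] Some flow is non-zero and runs in the given direction on every special
branch.
\item[(ii)] The partial orientation is admissible.
\item[(iii)] Every closed piece has an incoming and an outgoing special branch.
\end{enumerate}

(i)$\Rightarrow$(ii). After a small perturbation of $x$, the flow is non-zero on
every branch. Its direction then orients $\A_\GG$, and no node is a sink or a
source. Restrict this orientation to $\F_\GG$.

(ii)$\Rightarrow$(iii). Let $st$ be a right edge. At every node containing $s$ and
$t$, exactly two branches contain $s$ and $t$. These branches are not special, and
following them leads to a leaf. So no node of a closed piece contains a right
edge, and all such nodes have valence $4$ in $\F_\GG$. Now start in a closed piece
and follow the arrows of an orientation given by (ii). There is no sink in the
piece and no cycle in the tree, so we leave the piece by an outgoing special
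branch. Following the arrows backwards gives an incoming one.

(iii)$\Rightarrow$(i). Prolong a special branch forwards as follows. On entering a
piece, go to a leaf if the piece has one, and otherwise leave it by an outgoing
special branch. Since $\A_\GG$ is a finite tree, we end at a leaf. Doing the same
backwards gives a path from leaf to leaf which contains the given branch and
respects the partial orientation. Choose such a path for each special branch.
The sum of the unit flows along these paths satisfies (i).

It remains to count the partial orientations satisfying (iii). If $n=0$, there is
no closed piece and the count is $1$. Otherwise, orient one special branch in
either direction, and visit the pieces in order of their distance from it. On
reaching a piece that meets $h$ special branches, we find exactly one of them
already oriented. Of the $2^{h-1}$ ways to orient the others, (iii) excludes one
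if the piece is closed, and none otherwise. For a closed piece $C$ we have
$h=4|C|-2(|C|-1)=2|C|+2$. The formula follows.
\end{proof}

\section{Examples}\label{examples}

1) Label all nine edges of the triangular prism by $\frac\pi3$. The prismatic
circuit $\{1,2,3\}$ is affine, so $r_T=0$. With $F=\{12,23,34\}$, Theorem
\ref{chart} identifies $X_\GG$ with the complement of the hyperplane $x_{31}=0$ in
$\R^6$.

\medskip
2) Truncate the four vertices of a tetrahedron and label every edge by
$\frac\pi3$. Then $d=15$ and $n=4$, and the central node is the only closed piece.
So $\kappa=2^4\cdot\frac78=14$.

\medskip
3) Truncate in turn the twelve vertices of the previous polyhedron. If every
label is $\frac\pi3$, then $d=51$ and $n=16$. There are five closed pieces, each a
single node, so $\kappa=2^{16}(\frac78)^5=33\,614$.

\medskip
4) On the same graph, label the six edges inherited from the tetrahedron by
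$\frac\pi4$ and all the others by $\frac{2\pi}5$. The first four prismatic circuits
become hyperbolic, and the other twelve remain special. There is one closed
piece, with five nodes, so $\kappa=2^{12}(1-2^{-11})=4\,094$.

\medskip
The last three values agree with those obtained in \cite[\S5]{Mar10} by counting
orientations directly.

\end{document}
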